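\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mft}{\mathfrak{t}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Realization of $3$-valent GKM graphs and\\ a Hamiltonian action on a non-K\"ahler homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which signed $3$-valent GKM graphs with labels in $\ZZ^2$ come from almost complex, Hamiltonian, and K\"ahler $T^2$-manifolds. An almost complex realization always exists. A Hamiltonian one exists precisely if the graph can be drawn in the plane so that certain cycles are convex, and a K\"ahler one precisely if in addition no component of the skeleton overlaps itself. We also exhibit a Hamiltonian GKM manifold of dimension $6$ which is not homotopy equivalent to any compact K\"ahler manifold.
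\end{abstract}

\tableofcontents

\section{Introduction}

Symplectic toric manifolds \cite{Delzant} and Hamiltonian circle actions on closed $4$-manifolds \cite{Karshon} can be constructed from combinatorial data, and all of them are K\"ahler. For $T^2$-actions in dimension $6$ the second statement fails, by an example of Tolman \cite{Tolman}. Goertsches, Konstantis and Zoller \cite{GKZ} approached the first one through GKM graphs. Their main theorem \cite[Theorem 5.1]{GKZ} realizes fiberwise signed fibrations of a $3$-valent graph over a $2$-valent one as projectivized vector bundles. The total space is almost complex if the fibration is signed. If moreover the base is a Delzant polygon, it carries an invariant symplectic form which is K\"ahler for a possibly non-invariant complex structure.

The smooth part of this theorem has since been extended to all orientable $3$-valent graphs \cite{GKZ6,GKZor}. Fibrations with flag manifolds as fibers are treated in \cite{GKWZ}, and graphs with four vertices in \cite{JKMS}. Gromov--Witten theory gives obstructions to Hamiltonian realizability \cite{HM}, but we know of no earlier sufficient condition that applies to general $3$-valent graphs. The existence theorem of Karshon and Tolman \cite{KT14} concerns tall complexity one spaces, and Hamiltonian GKM manifolds of dimension $6$ are never tall; see \cite{Liu}.

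We remove the fibration hypothesis and give necessary and sufficient conditions for each of the geometric structures (Theorem \ref{thm:main}). The results are as follows.\\

\noindent {\bf Almost complex structures:} Every effective signed $3$-valent GKM graph with labels in $\ZZ^2$ is realized by a simply-connected almost complex manifold without odd rational cohomology.\\

\noindent {\bf Symplectic structures:} A drawing of the graph in $\mft^*$, with edges pointing along their labels, comes from a Hamiltonian action if and only if the exterior edges bound a convex polygon and so does every cycle belonging to a finite isotropy group. Thus the obstructions given by the convexity theorem are the only ones.\\

\noindent {\bf Invariant K\"ahler structures:} The realization can be chosen K\"ahler if and only if the drawing is injective on each component of the skeleton. For fibrations this answers, on the level of graphs, the question left open in \cite[Remark 5.2]{GKZ}: the non-K\"ahler signed graphs found there are the only ones (Corollary \ref{cor:fib}).\\

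\noindent {\bf Non-invariant K\"ahler structures:} The remaining assertion of \cite[Theorem 5.1]{GKZ} does not extend to general graphs. There is a Hamiltonian GKM $6$-manifold with $12$ fixed points whose integral cohomology ring is not that of a compact K\"ahler manifold (Theorem \ref{thm:nonK}). Lerman \cite{Lerman} gave a Hamiltonian circle action on a non-K\"ahler manifold, with non-isolated fixed points. Lindsay and Panov \cite{LP} showed that some symplectic forms on Tolman's manifold are not K\"ahler, although the manifold itself is. To our knowledge ours is the first example with isolated fixed points in which the homotopy type is the obstruction.\\

Several ideas below are borrowed. Connection paths and the orbit space $S^4$ appear in \cite{GKZ6}, and the gluing argument follows Haefliger and Salem \cite{HS}. Paintings, and the patching of symplectic forms with a common moment map, come from Karshon and Tolman \cite{KT01,KT14}; the patching goes back to Thurston \cite{Thurston}. The necessity of our K\"ahler condition is a form of the theorem of Charton, Kessler and Tolman \cite{CKT} that K\"ahler complexity one spaces have trivial paintings, and we prove it by Tolman's method \cite{Tolman}. The K\"ahler construction is modelled on divisorial polytopes \cite{IS} and Cox rings of $T$-varieties \cite{HaS}. The use of Mori theory and unstable rank $2$ bundles in Section \ref{sec:nonK} follows \cite{LP}.

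\section{GKM graphs and their linear realizations}

\subsection{Signed graphs and faces}

Let $T=T^2$, with weight lattice $\Lambda\cong\ZZ^2$ in $\mft^*$. We use the terminology of \cite{GKZ}. An action on a closed orientable manifold $M$ is \emph{GKM} if the fixed set is finite and the union $M_1$ of the orbits of dimension at most one is a finite union of $2$-spheres. Its graph is $M_1/T$. An invariant almost complex or symplectic structure labels each oriented edge by a weight in $\Lambda$.

Throughout, $\Gamma$ is an \emph{effective signed $3$-valent GKM graph}. This is a finite connected $3$-valent graph without loops, with labels $\alpha(e)=-\alpha(\bar e)\in\Lambda$ on its oriented edges, subject to two conditions. First, the labels of the set $E_v$ of edges leaving a vertex $v$ are pairwise linearly independent and generate $\Lambda$. Second, there are bijections $\nabla_e\colon E_{i(e)}\to E_{t(e)}$ with $\nabla_ee=\bar e$, $\nabla_{\bar e}=\nabla_e^{-1}$ and
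\begin{equation}\label{eq:conn}
\alpha(\nabla_ef)=\alpha(f)+c_f\,\alpha(e),\qquad c_f\in\ZZ .
\end{equation}
We fix such a connection $\nabla$.

A \emph{connection path} is a closed edge path with $e_{i+1}=\nabla_{e_i}\bar e_{i-1}$. Each pair of edges at a vertex determines one. Attaching a disc along every connection path gives a closed connected surface $\Sigma\supset\Gamma$, and we call these discs \emph{faces}. By \eqref{eq:conn}, the determinant of two consecutive labels is constant along the boundary of a face $F$, and any two consecutive labels span the same sublattice $\Lambda_F$. We call $F$ \emph{singular} if $\Lambda_F\ne\Lambda$. In that case at most two edges at any vertex have their label in $\Lambda_F$, so $\partial F$ is a component of the subgraph of edges with labels in $\Lambda_F$. In particular it is an embedded cycle and does not depend on $\nabla$.

An edge $e$ is \emph{exterior} if the other two labels at $i(e)$ lie on the same side of the line $\RR\alpha(e)$, and \emph{interior} otherwise. By \eqref{eq:conn} this does not depend on the orientation of $e$. A vertex is \emph{interior} if its labels positively span $\mft^*$, and \emph{exterior} otherwise. An exterior vertex lies on exactly two exterior edges and an interior vertex on none, so the exterior edges form disjoint cycles.

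\subsection{Convexity conditions}

A \emph{linear realization} is a map $\mu\colon\Gamma\to\mft^*$, affine on edges, such that $\mu(t(e))-\mu(i(e))=\ell(e)\alpha(e)$ with $\ell(e)>0$. The moment map of a Hamiltonian GKM action induces one. A cycle is \emph{convex} if $\mu$ maps it homeomorphically onto the boundary of a convex polygon. Consider the conditions
\begin{itemize}
\item[(H1)] the exterior edges form a single cycle, and this cycle is convex;
\item[(H2)] the boundary of every singular face is convex.
\end{itemize}
The cycles in question always turn to the same side. They are therefore convex exactly if their total turning is $2\pi$, so (H1) and (H2) depend only on the labels.

Assume both conditions, and let $\Delta$ be the polygon bounded by the exterior cycle, with interior $\Delta^\circ$. If a nonzero linear function attains its minimum over $\mu(\Gamma)$ at a vertex or along an edge, then that vertex or edge is exterior. Hence $\mu$ maps the complement of the exterior cycle into $\Delta^\circ$. We extend $\mu$ to each singular face by a homeomorphism onto the corresponding polygon.

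\begin{defn}
The \emph{skeleton} $K\subset\Sigma$ is the union of $\Gamma$ and the singular faces, with the exterior cycle removed.
\end{defn}

Our last condition is
\begin{itemize}
\item[(K)] $\mu$ is injective on each connected component of $K$.
\end{itemize}

\section{Realization of $3$-valent GKM graphs}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an effective signed $3$-valent GKM graph with labels in $\ZZ^2$.
\begin{enumerate}
\item $\Gamma$ is the signed GKM graph of a closed simply-connected almost complex $T$-manifold $M^6$ with $H^{\mathrm{odd}}(M;\QQ)=0$.
\item Let $\mu$ be a linear realization of $\Gamma$. There is a closed connected Hamiltonian $T$-manifold with signed GKM graph $\Gamma$ whose moment map induces $\mu$ if and only if {\rm (H1)} and {\rm (H2)} hold.
\item There is such a manifold with an invariant compatible complex structure if and only if {\rm (H1)}, {\rm (H2)} and {\rm (K)} hold.
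\end{enumerate}
\end{thm}

\begin{rem}
No assumption is made on the isotropy groups or on the position of the edges. If all pairs of adjacent labels are bases of $\Lambda$, then (H2) is empty. The theorem concerns existence only; we make no claim about uniqueness of the realizations.
\end{rem}

\begin{ex}
Condition (H2) does not follow from (H1). Take the points
\[
p_1=(-1,-1),\ p_2=(2,-1),\ p_3=(1,-3),\ p_4=(1,1),\ p_5=(2,1),\ p_6=(-1,-5).
\]
Label the cycle $p_1p_2\cdots p_6$ by $(1,0),(-1,-2),(0,2)$, repeated twice, and the edges $p_1p_4$, $p_2p_5$, $p_3p_6$ by $(1,1)$, $(0,1)$, $(-1,-1)$. The exterior cycle $p_1p_4p_5p_2p_3p_6$ is convex. The cycle $p_1p_2\cdots p_6$ bounds a singular face with lattice $\ZZ\times2\ZZ$ and has total turning $4\pi$. So this graph has an almost complex realization but no Hamiltonian one.
\end{ex}

In the rest of this section we prove that (H1) and (H2) are necessary and set up a gluing construction. The geometric structures are constructed in Section \ref{sec:geom}.

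\subsection{Necessity of the convexity conditions}

Let $M$ be a closed connected Hamiltonian manifold with graph $\Gamma$. By \cite{Atiyah}, the moment image is a convex polygon, the fibers of $\mu$ are connected, and each component of $\mu$ has a unique local minimum set, which is connected. The sphere of an exterior edge is such a set, so it is the full preimage of a side of the polygon. Conversely, the preimage of a side is an invariant sphere whose edge is exterior, and the preimage of a corner is a single fixed point. This gives (H1).

Let $F$ be a singular face and $H\subset T$ the finite group on which $\Lambda_F$ is trivial. The component $M_F$ of $M^H$ through a vertex of $F$ is a symplectic toric $4$-manifold for $T/H$, and its graph is $\partial F$. Delzant's theorem gives (H2).

\subsection{Local models}\label{sec:models}

For a vertex $v$ let $Y_v=\CC^{E_v}$, with $T$ acting by the weights $\alpha(e)$. Write $z_e=\sqrt{u_e}\,e^{2\pi i\theta_e}$ and $\omega_v=\sum du_e\wedge d\theta_e$. Let $\alpha_v\colon\ZZ^{E_v}\to\Lambda$ be the surjection given by the labels, and $a$ a generator of its kernel. The facet $\{u_e=0\}$ of the orthant $\RR_{\ge0}^{E_v}$ corresponds to the face $F$ spanned by the other two edges $f,f'$. We have $|a_e|=[\Lambda:\Lambda_F]$, and $a_f,a_{f'}$ have the same sign exactly if $e$ is interior.

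The subgroup $T\subset T^3$ is the kernel of $\vartheta=\langle a,\theta\rangle\in\RR/\ZZ$. Hence $(u,\vartheta)$ identifies $Y_v/T$ with $\RR^3_{\ge0}\times\RR/\ZZ$, with the circles over the boundary of the orthant collapsed. A coordinate $u_e$ is \emph{active} at a point if it vanishes there. The stabilizer has positive dimension exactly if at least two coordinates are active. If only $u_e$ is active, the stabilizer has order $|a_e|$.

Put $x=\alpha_v(u)$, or $x=\mu(v)+\alpha_v(u)$ if a linear realization is given. Let $h$ be a linear function of $u$ with $h(a)=1$. Then $(x,h)$ are affine coordinates on $\RR^{E_v}$, and where all $u_e>0$ we have
\begin{equation}\label{eq:model}
\omega_v=dx_1\wedge d\theta^1+dx_2\wedge d\theta^2+dh\wedge d\vartheta
\end{equation}
for a flat connection $(d\theta^1,d\theta^2)$. We orient $Y_v$ by $\omega_v^3$ and its quotient by $dx_1\wedge dx_2\wedge dh\wedge d\vartheta$. The orthant takes the form
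\[
\varphi^-(x)\le h\le\varphi^+(x).
\]
Here $\varphi^-$ is convex and piecewise affine and comes from the inequalities $u_e\ge0$ with $a_e>0$, while $\varphi^+$ is concave and comes from the others. One of the two is infinite if $v$ is interior. Replacing $(a,h)$ by $(-a,-h)$ interchanges $\varphi^-$ and $-\varphi^+$.

For an edge $e$ from $v$ to $w$ and a number $\ell(e)>0$, define an affine map $A_e\colon\RR^{E_v}\to\RR^{E_w}$ by
\[
u'_{\nabla_ef}=u_f\quad(f\neq e),\qquad u'_{\bar e}=\ell(e)-u_e+\sum_{f\ne e}c_fu_f .
\]
Its linear part lies in $\mathrm{GL}_3(\ZZ)$ and intertwines $\alpha_v$ and $\alpha_w$. If $\ell$ comes from a linear realization, then $A_e$ preserves $x$.

\subsection{Gluing over $S^4$}

Let $Q$ be homeomorphic to $S^4$, and let $Z\subset Q$ be a closed set whose complement is given the structure of an oriented smooth manifold.

\begin{defn}\label{def:chart}
A \emph{chart} is a homeomorphism from an open set $U\subset Q$ onto an open subset of some $Y_v/T$ with two properties: every point of $U\cap Z$ has an active coordinate, and $U\setminus Z$ is mapped into the free orbits by an orientation preserving diffeomorphism.

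Two charts, modelled on $v$ and $w$, are \emph{compatible} at $q\in Z$ if near $q$ the transition map is
\[
(u,\vartheta)\longmapsto(\psi(u),\varepsilon\vartheta+g(u)),
\]
with $g$ smooth, $\psi$ a local diffeomorphism and $\varepsilon=\pm1$, and if there is $A\in \mathrm{GL}_3(\ZZ)$ such that $\alpha_wA=\alpha_v$ and $Aa=\varepsilon a'$, and $u_j'\circ\psi=u_j=u_j'\circ A$ for all active coordinates, suitably numbered.
\end{defn}

\begin{lem}\label{lem:glue}
Suppose $Z$ is covered by charts, any two of which are compatible at all their common points in $Z$. Then there is a closed oriented $T$-manifold $M$ with $M/T=Q$ which is a smooth principal bundle over $Q\setminus Z$, and such that the charts lift locally to equivariant diffeomorphisms. The transition maps between these lifts multiply each active $z_j$ by a smooth function of modulus one.
\end{lem}

\begin{proof}
At $q\in Z$ the matrix $A$ is unique, since $\alpha_v$ and one active coordinate form a coordinate system. Put $C=(A^t)^{-1}$. Call a local lift of the transition map \emph{allowed} if it has the form
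\[
u'=\psi(u),\qquad \theta'=C\theta+G,
\]
with $G$ a smooth $T$-invariant function to $T^3$. One such lift is given by $G=g(u)b$, where $b\in\ZZ^3$ and $\langle a',b\rangle=1$. It is equivariant because $\alpha_wA=\alpha_v$. Since $C$ fixes the basis vectors belonging to the active coordinates, an allowed lift multiplies each active $z_j$ by a smooth phase, and the other $z_k'$ are smooth and nonzero. So it is a diffeomorphism. Allowed lifts are closed under composition and inversion, and two lifts of the same map differ by a smooth invariant function to $T$.

Over $Q\setminus Z$ we add the model $T\times(Q\setminus Z)$ and allow all equivariant lifts. Let $\mathcal T$ be the sheaf on $Q$ of smooth invariant $T$-valued functions. After refining the cover, choose allowed lifts on all double intersections. Their failure to satisfy the cocycle condition is a \v Cech $2$-cocycle in $\mathcal T$. The sheaf of smooth invariant $\mft$-valued functions is fine, so the exponential sequence gives $H^2(Q;\mathcal T)\cong H^3(Q;\ZZ^2)=0$. After a further refinement we can correct the lifts and glue. The result is Hausdorff and compact because $Q$ is.
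\end{proof}

\section{Construction of the geometric structures}\label{sec:geom}

\subsection{Almost complex structures}

We prove part 1 of Theorem \ref{thm:main}. Put $\ell(e)=1$ for all $e$. In each orthant take a small neighbourhood of the three segments $\{0\le u_e<1\}$ on the axes, and glue these neighbourhoods by the maps $A_e$, as in \cite[Section 3.1]{GZ}. We obtain a $3$-manifold with corners whose boundary is a neighbourhood of $\Gamma$ in $\Sigma$. The coordinates defining a face $F$ are preserved by the $A_e$, so they give a function $u_F$. Near an annulus in $F$ parallel to $\partial F$, the manifold is the product of the annulus with an interval on which $u_F$ is the coordinate. Attaching the product of an open disc with this interval, for every $F$, we get a manifold with corners $B$ with $\partial B=\Sigma$.

Near $\Gamma$ we use the vertex coordinates $u$ on $B$. The maps $\alpha_v$ orient the annulus in $F$ consistently. Near the open disc in $F$ we use coordinates $(\lambda,u_F)$ modelled on one vertex $v$ of $F$, where $\lambda$ embeds the disc into the corresponding open facet so that $\alpha_v\circ\lambda$ induces the same orientation. Every coordinate change $\psi$ preserves the active coordinates. It comes with a matrix $A$ as in Definition \ref{def:chart}, namely a product of linear parts of the $A_e$, and $\det D\psi$ has the sign of $\det A$.

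Round the corners by the flow of a vector field pointing strictly into $B$. This identifies a neighbourhood of $\partial B$ with $\Sigma\times[0,1)$, for a smooth structure on $\Sigma$. The identification is a diffeomorphism off $\partial B$, and the projection to $\Sigma$ is smooth. Embed $\Sigma$ smoothly in $Q=S^4$ and put $Z=\Sigma$. A local orthonormal frame of the normal bundle gives polar coordinates $(y,r,\vartheta)$ on a tubular neighbourhood. Regarding $(y,r)$ as a point of $B$, we obtain charts $(u,\vartheta)$; we choose the direction of $\vartheta$ so that they preserve orientation. The transition maps are $(\psi(u),\pm\vartheta+g(u))$. If $Aa=\varepsilon a'$, then $A$, and hence $\psi$, multiplies $dx_1\wedge dx_2\wedge dh$ by a factor of sign $\varepsilon$. So the sign of $\vartheta$ is $\varepsilon$, and the charts are compatible. Lemma \ref{lem:glue} gives a GKM manifold $M$ with $M_1/T=\Gamma$.

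\begin{lem}
$M$ is simply-connected and $H^{\mathrm{odd}}(M;\QQ)=0$.
\end{lem}

\begin{proof}
The fundamental group of the preimage of $S^4\setminus\Sigma$ surjects onto $\pi_1(M)$. It is normally generated by loops in an orbit and a lift of a meridian of $\Sigma$. These can be taken in a ball around a fixed point, so $\pi_1(M)=0$.

Let $V$ be the number of vertices. As $M_1$ has codimension $4$, Alexander duality gives
\[
H^2_T(M;\QQ)\cong H^2_T(M\setminus M_1;\QQ)\cong H^2(S^4\setminus\Gamma;\QQ)\cong H_1(\Gamma;\QQ).
\]
The left side has dimension $b_2(M)+2$ and the right side $V/2+1$. Now $V=\chi(M)=2+2b_2-b_3$ shows $b_3=0$.
\end{proof}

By the last statement of Lemma \ref{lem:glue}, the complex structures of the models agree on the normal planes of the invariant spheres. They therefore orient the spheres consistently, and we get an invariant complex structure $J$ on $TM|_{M_1}$ with the weights prescribed by $\Gamma$. Choose an invariant metric which is Hermitian along $M_1$. We must extend $J$ to an invariant section of the bundle of positive orthogonal complex structures, whose fiber is $\mathrm{SO}(6)/\mathrm U(3)=\CC\PP^3$.

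The preimage $M_F$ of a singular face is a $4$-dimensional submanifold, and the charts orient its normal bundle. Over $M_F$ consider the complex structures which preserve $TM_F$ and rotate the normal plane positively. They are fixed by the finite group that fixes $M_F$, and $J$ is of this kind on $M_1\cap M_F$. They form a subbundle with fiber $\mathrm{SO}(4)/\mathrm U(2)=S^2$, and the inclusion $S^2\subset\CC\PP^3$ is an isomorphism on $\pi_2$.

Take a $T$-CW structure on $M$ with $M_1$ and the $M_F$ as subcomplexes \cite{Illman}. Cells outside these subcomplexes are free. Since $S^2$ and $\CC\PP^3$ are simply-connected, $J$ extends over the cells $T/H\times D^k$ with $k\le2$, staying in the subbundles over the $M_F$. The obstruction on the $3$-cells is a cellular cocycle of the pair $(S^4,\Gamma)$ with values in $\pi_2(\CC\PP^3)=\ZZ$. The coefficients are constant because $\mathrm{SO}(6)$ is connected. As $H^3(S^4,\Gamma;\ZZ)=0$, the obstruction is removed by changing $J$ on $2$-cells. This is possible on the cells in $M_F$ too, since $\pi_2(S^2)\to\pi_2(\CC\PP^3)$ is onto. Finally $\pi_3(\CC\PP^3)=0$, so $J$ extends to $M$. An invariant smooth approximation has the same weights. This proves part 1.

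\subsection{The orbit space of a Hamiltonian realization}

Now let $\mu$ satisfy (H1) and (H2). We put
\[
Q=(\Delta\times S^2)/\!\sim\ \cong S^4,
\]
where $\{x\}\times S^2$ is collapsed for each $x\in\partial\Delta$. The first task is to place the skeleton in $Q$, that is, to find a painting.

\begin{lem}\label{lem:paint}
Let $S$ be a compact metrizable space and $\mu\colon S\to\RR^2$ continuous and locally injective. Then there is a continuous $f\colon S\to\CC$ such that $(\mu,f)$ is injective. The same then holds for every function uniformly close to $f$.
\end{lem}

\begin{proof}
By compactness we can divide a rectangle containing $\mu(S)$ into closed squares so small that the preimage of each is a finite disjoint union of closed sets on which $\mu$ is injective. We define $f$ over one square at a time, row by row; over the first we take distinct constants.

Let $R$ be the next square, with $\mu^{-1}(R)=S_1\sqcup\dots\sqcup S_N$. It meets the earlier squares in an arc $I$. On the closed subset $\mu(S_j)\cap I$ we are given a function $f_j$, and these functions differ wherever two are defined. Extend them to $I$ one after the other. Since $I$ has dimension one, the extensions of $f_j$ which nowhere agree with a given $f_k$ are open and dense among all extensions. So we can keep the values distinct. Choose a retraction $p\colon R\to I$ and set $f=f_j\circ p\circ\mu$ on $S_j$.

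The last claim holds because the pairs of distinct points with the same image under $\mu$ form a compact set.
\end{proof}

Consider the part of $\Sigma$ consisting of $\Gamma$, the singular faces, and a thin closed collar of the boundary in every other face. A connection path always turns to the same side, so $\mu$ extends to its collar as a local embedding on that side. Cut this surface along the exterior cycle and call the result $S$. The two faces at an interior edge lie on opposite sides of it, so $\mu\colon S\to\Delta$ is locally injective, and a local homeomorphism near $K$. Over a collar of $\partial\Delta$ it is a double covering. At a corner, one sheet is the sector between the two exterior edges, and the other is the union of the two remaining sectors.

Choose $f$ by Lemma \ref{lem:paint}. We may assume that it is locally a smooth function of $\mu$. Near $\partial\Delta$ let $f^\pm$ be its two values. Extend $(f^++f^-)/2$ and $|f^+-f^-|/2$ from a smaller collar to smooth functions $c$ and $d>0$ on $\Delta$, and replace $f$ by $(f-c)/d$. Viewing $\CC$ as a subset of the round sphere $S^2$, the two values of $f$ near $\partial\Delta$ are now antipodal. Let $Z\subset Q$ be the union of $\partial\Delta$ and $(\mu,f)(K)$. It is closed, and we identify it with the union of $\Gamma$ and the singular faces.

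To define charts we smooth the functions $\varphi^\pm$ in a canonical way. Fix an even, smooth, compactly supported probability density $k$ on $\mft^*$. For convex $\varphi$ and $s\ge0$ put
\[
\varphi_s(x)=s+\int\varphi(x-sy)\,k(y)\,dy .
\]
For $s>0$ this is smooth in $(x,s)$. It satisfies $\partial_s\varphi_s\ge1$, because the integral is even and convex in $s$. The operation commutes with adding affine functions, and for small $s$ it is local in $x$. Let $\tau(x)$ be the square of the product of affine functions defining the sides of $\Delta$.

Let $q\in Z$, and let $v$ be a vertex of the open cell (vertex, edge or face) containing $q$. Then $q$ corresponds to a boundary point of the orthant of $v$. For a face this uses (H2), which places the polygon inside the cone spanned by its two labels at $v$.

\emph{Charts over $\Delta^\circ$.} Choose the sign of $a$ so that it is positive on the active coordinates. The sheet of $S$ through $q$ then corresponds to the graph of $\varphi^-$. Let $(r,\vartheta)$ be polar coordinates on $S^2$ centered at the value $f(x)$ of this sheet, depending smoothly on $x$. Near $q$ define a chart $(x,r,\vartheta)\mapsto(x,h,\vartheta)$ by
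\begin{equation}\label{eq:tall}
h=(\varphi^-)_{\tau(x)r^2}(x).
\end{equation}

\emph{Charts at $\partial\Delta$.} The two sheets near $q$ correspond to the graphs of $\varphi^-$ and $\varphi^+$. Center the polar coordinates at the first, so that the second is $\{r=\pi\}$. Fix a smooth nondecreasing $\chi\colon[0,\pi]\to[0,1]$ which vanishes near $0$ and satisfies $\chi(\pi-r)=1-\chi(r)$. Put
\begin{equation}\label{eq:short}
h=(1-\chi(r))\,(\varphi^-)_{\tau(x)r^2}(x)-\chi(r)\,(-\varphi^+)_{\tau(x)(\pi-r)^2}(x).
\end{equation}
Near $\mu(q)$ the difference $\varphi^+-\varphi^-$ is comparable to the distance from $\partial\Delta$, while $\tau$ is at most a multiple of its square. So there $(\varphi^-)_s<-(-\varphi^+)_{s'}$ for all $s,s'\le\tau\pi^2$, and hence $\partial_rh>0$ for $0<r<\pi$. Thus \eqref{eq:short} defines a homeomorphism from a neighbourhood of $q$ onto an open subset of $Y_v/T$. Near either pole it has the form \eqref{eq:tall}.

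These maps are charts. Away from the poles they are orientation preserving diffeomorphisms. A pole not in $Z$ lies on a nonsingular face. There $\varphi^-$ is affine and the active coordinate is $u_j=h-\varphi^-=\tau(x)r^2$. The smooth coordinate $\sqrt{u_j}\,e^{2\pi i\vartheta}$ of the quotient is then a positive multiple of $re^{2\pi i\vartheta}$, by a smooth function of $x$, as required.

The charts are also compatible. Two vertices of the cell of $q$ are joined by a path in its boundary, and the corresponding composition $A$ of maps $A_e$ preserves $x$ and the active coordinates. It changes $h$ into $\varepsilon h$ plus an affine function of $x$. Formulas \eqref{eq:tall} and \eqref{eq:short} respect the addition of affine functions. The case $\varepsilon=-1$ occurs only for \eqref{eq:short}, and corresponds to $r\mapsto\pi-r$, $\vartheta\mapsto-\vartheta$. So the transition map is $(A(u),\varepsilon\vartheta+g(x))$.

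Lemma \ref{lem:glue} now gives a closed connected oriented GKM manifold $M$ with $M_1/T=\Gamma$, and a smooth invariant map $\mu\colon M\to Q\to\Delta$ which equals $x$ in every chart.

\subsection{Symplectic structures}

Call an invariant $2$-form $\omega$ on $M$ \emph{admissible} if $\iota_\xi\omega=-d\langle\mu,\xi\rangle$ for all $\xi\in\mft$. Recall that basic forms compute the real cohomology of the orbit space \cite{Koszul}. Admissible forms exist locally, hence globally by a partition of unity. The differential of an admissible form is basic and $H^3(Q;\RR)=0$, so there is a closed admissible form $\omega_0$.

Over $Q\setminus Z$ choose a connection $(\Theta^1,\Theta^2)$. An admissible form can be written as $\omega=\sum dx_j\wedge\Theta^j+\eta$ with $\eta$ basic, and then
\begin{equation}\label{eq:cube}
\omega^3=6\,dx_1\wedge\Theta^1\wedge dx_2\wedge\Theta^2\wedge\eta .
\end{equation}
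By continuity we obtain two facts on all of $M$. The form $\omega^3$ depends affinely on the admissible form $\omega$. It does not change if we add $d(g\circ\mu)\wedge\beta$, for a function $g$ on $\mft^*$ and a basic $1$-form $\beta$. By Stokes' theorem, the signed measure $\mu_*(\omega^3/6)$ is therefore the same for all the forms $\omega=\omega_0+d\beta$ with $\beta$ basic.

Fix $x_0\in\Delta$. There are finitely many points of $Z$ over $x_0$. Near each of the corresponding orbits, $\omega_0-\omega_v$ is closed and basic, hence the differential of a basic form. Cutting these primitives off, we find
\begin{equation}\label{eq:std}
\omega=\omega_0+d\beta,\quad\beta\text{ basic},\quad\text{with }\omega=\omega_v\text{ near these orbits}.
\end{equation}

\begin{lem}\label{lem:DH}
The measure $\mu_*(\omega_0^3/6)$ has a continuous positive density $\rho$ on $\Delta^\circ$.
\end{lem}

\begin{proof}
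We use \eqref{eq:std}. If $x_0\in\partial\Delta$, then $\mu^{-1}(x_0)$ is a single orbit, and \eqref{eq:model} gives $\rho=\varphi^+-\varphi^-$ near $x_0$. This is positive on $\Delta^\circ$. It now suffices to show that $\rho$ is locally concave on $\Delta^\circ$, which we do by the argument of Duistermaat and Heckman \cite{DH}.

Let $x_0\in\Delta^\circ$, and let $(x,h_i,\vartheta_i)$ and $\varphi_i^-$ belong to the charts at the points of $Z$ over $x_0$. Choose constants $c_i$ slightly larger than $\varphi^-_i(x_0)$ and a small ball $U$ around $x_0$. Let $W$ be $U\times S^2$ with the sets $\{h_i<c_i\}$ removed. It is a bundle of compact surfaces $W_x$ and is disjoint from $Z$. Choose the connection over $W$ to be that of \eqref{eq:model} near $\partial W$. Then $d\Theta^j$ and $\eta$ restrict to zero on $\partial W$, and $d\eta=\sum dx_j\wedge d\Theta^j$. By Stokes' theorem $\int_{W_x}d\Theta^j$ is constant and $\int_{W_x}\eta$ is affine in $x$. Hence
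\[
\rho(x)=\int_{W_x}\eta+\sum_i\bigl(c_i-\varphi_i^-(x)\bigr)
\]
is concave on $U$.
\end{proof}

\begin{prop}
$M$ carries an invariant symplectic form with moment map $\mu$.
\end{prop}

\begin{proof}
We first find, for each $x_0\in\Delta$, a basic $\beta$ with $(\omega_0+d\beta)^3>0$ along $\mu^{-1}(x_0)$. For $x_0\in\partial\Delta$ take \eqref{eq:std}. For $x_0\in\Delta^\circ$ the form \eqref{eq:std} induces a $2$-form $\sigma$ on the punctured sphere $(\{x_0\}\times S^2)\setminus Z$. It is positive near the punctures and has integral $\rho(x_0)>0$. So there is a positive form with the same integral which agrees with $\sigma$ near the punctures. It equals $\sigma+d\gamma$ for a compactly supported $1$-form $\gamma$. Extend $\gamma$ with compact support to $Q\setminus Z$ and add it to $\beta$. Positivity follows from \eqref{eq:cube}.

Since $\mu$ is proper, we obtain a finite open cover $\{U_i\}$ of $\Delta$ and basic forms $\beta_i$ such that $\omega_i=\omega_0+d\beta_i$ satisfies $\omega_i^3>0$ over $U_i$. Pull back a subordinate partition of unity $\chi_i$ to $M$, and put
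\[
\omega=\omega_0+d\Bigl(\sum\chi_i\beta_i\Bigr)=\sum\chi_i\omega_i+\sum d\chi_i\wedge\beta_i .
\]
This form is closed and admissible. By the two facts following \eqref{eq:cube}, $\omega^3=\sum\chi_i\omega_i^3>0$.
\end{proof}

The signs of the weights at a fixed point are determined by the Hessian of the moment map, which is that of the model. So the signed graph of $(M,\omega)$ is $\Gamma$, and part 2 of Theorem \ref{thm:main} is proved.

\subsection{K\"ahler structures}

\begin{prop}
If a Hamiltonian realization of $(\Gamma,\mu)$ has an invariant compatible complex structure, then {\rm (K)} holds.
\end{prop}

\begin{proof}
The action extends to the complexified torus $T_\CC$. By \cite[Theorem 2]{Atiyah}, if $O$ is a $T_\CC$-orbit, then $\mu$ maps $\overline O/T$ homeomorphically onto a convex polytope, whose open faces correspond to the orbits in $\overline O$.

Let $e\in E_v$ be an interior edge and $f,f'$ the other edges at $v$. Choose holomorphic coordinates at $v$ in which $T$ acts linearly. Suppose $O$ has complex dimension two and $\overline O$ contains the sphere of $e$. By Atiyah's theorem $v$ has small neighbourhoods in $\overline O$ which meet $O$ in a connected set. This set either lies in a coordinate plane, or $z^a$ is a nonzero constant on it. The second case is impossible: $a_f$ and $a_{f'}$ have the same sign, so the set could not accumulate on the punctured $z_e$-axis. Thus the sphere of $e$ lies in exactly two such orbit closures, those of the two coordinate planes through this axis. Their polygons lie on opposite sides of $\mu(e)$.

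Let $\mathcal S\subset M/T$ be the part over $\Delta^\circ$ of the union of all these orbit closures and all the $M_F$. It contains $K$ and consists of finitely many polygons. Every side of these polygons is an edge of $\Gamma$. Two polygons meet at each interior edge, and three fill a neighbourhood of each interior vertex. So $\mu\colon\mathcal S\to\Delta^\circ$ is a proper local homeomorphism, hence a trivial covering. This gives (K).
\end{proof}

For the converse assume (H1), (H2) and (K). Let $K_1,\dots,K_d$ be the components of $K$, with empty sets added so that $d\ge3$. Each is mapped homeomorphically onto a closed subset of $\Delta^\circ$. Call an affine function on $\mft^*$ \emph{integral} if its linear part is integer valued on $\Lambda$. From now on we take the functions $h$ of Section \ref{sec:models} to be integer valued on $\ZZ^{E_v}$.

\begin{lem}\label{lem:phi}
There are convex piecewise affine functions $\varphi_1,\dots,\varphi_d$ on $\Delta$ with the following properties, where $\equiv$ means equality up to an integral affine function.
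\begin{enumerate}[(i)]
\item Near $\mu(q)$, $q\in K_i$, we have $\varphi_i\equiv\varphi^-$, with $\varphi^-$ as in \eqref{eq:tall}. Near all other points of $\Delta^\circ$ we have $\varphi_i\equiv0$.
\item Near each point of $\partial\Delta$ there are indices $i\ne j$ with $\varphi_i\equiv\varphi^-$, $\varphi_j\equiv-\varphi^+$, and $\varphi_k\equiv0$ for $k\ne i,j$.
\item The function $\rho=-\sum\varphi_k$ equals $\varphi^+-\varphi^-$ near $\partial\Delta$ and is positive on $\Delta^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
The germ of $\varphi^-$ at $\mu(q)$ is independent of $v$ and $h$ up to $\equiv$, and it is integral affine on the nonsingular faces. So the germs in (i) are consistent. As $\Delta^\circ$ is simply-connected, they come from a function $\varphi_i$. It is convex and has finitely many affine pieces, so it extends to $\Delta$.

Near a point of $\partial\Delta$, the part of $K$ in each of the two sheets of $S$ is connected or empty. If both parts are nonempty, one of them is an entire sheet over $\Delta^\circ$. Then they overlap, and by (K) they belong to different components. This gives (ii), where an empty sheet is assigned any unused index.

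By (ii), the function $\sum\varphi_k+\varphi^+-\varphi^-$ is locally integral affine on a collar of $\partial\Delta$. The collar is connected, so this is a single integral affine function, which we subtract from $\varphi_1$. Concavity of $\rho$ gives (iii).
\end{proof}

Let $\mathcal V=\{(x,h)\in\mft^*\times\RR^d\mid\sum h_k=0\}$, with the lattice $\tilde\Lambda=\mathcal V\cap(\Lambda\times\ZZ^d)$. For each affine piece $\varphi_F$ of $\varphi_k$ put
\[
u_F=l_F\bigl(h_k-\varphi_F(x)\bigr),
\]
where $l_F$ is the least positive integer for which $l_F\varphi_F$ is integral. Let $N$ be the total number of pieces. By (iii), the inequalities $u_F\ge0$ define a compact polytope in $\mathcal V$ which projects onto $\Delta$. The linear parts of the $u_F$ define a surjection $T^N\to\operatorname{Hom}(\tilde\Lambda,S^1)$; let $G$ be its kernel. We regard $T$ as the subtorus of the target which is trivial on $\tilde\Lambda\cap(0\times\ZZ^d)$. The set
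\[
\mathcal N=\{z\in\CC^N\mid |z_F|^2=u_F(x,h)\text{ for all $F$, for some }(x,h)\in\mathcal V\}
\]
is a compact level set of the moment map of $G$.

Let $m_k(z)=\prod z_F^{l_F}$, the product over the pieces of $\varphi_k$. The preimage of $T$ in $T^N$ consists exactly of the elements which multiply all $m_k$ by the same factor. Choose a plane $L\subset\CC^d$ on which any two coordinates are independent, and put
\[
W=\{z\in\CC^N\mid (m_1(z),\dots,m_d(z))\in L\},\qquad M=(W\cap\mathcal N)/G .
\]
The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
$M$ is a compact connected K\"ahler threefold. The $T$-action on it is holomorphic and Hamiltonian with moment map $x$, and it realizes $(\Gamma,\mu)$.
\end{prop}

\begin{proof}
Let $z\in W\cap\mathcal N$ lie over $(x,h)$. Note that $m_k(z)=0$ exactly if $h_k=\varphi_k(x)$.

Suppose $x\in\Delta^\circ$. Since $\rho(x)>0$, not all $m_k$ vanish, so by the choice of $L$ at most one does. Choose $i$ with $m_k(z)\neq0$ for $k\ne i$, and any $j\ne i$. By Lemma \ref{lem:phi} (i), the vanishing $u_F$ are the active coordinates of a vertex model, written in terms of $(x,h_i)$, unless there is at most one of them and it has $l_F=1$.

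Suppose $x\in\partial\Delta$. Then all $m_k$ vanish. Take $i,j$ from Lemma \ref{lem:phi} (ii). For each $k\ne i,j$ exactly one $u_F$ vanishes, and it has $l_F=1$. On the common zero set of these $d-2$ functions, $(x,h_i)$ are integral coordinates, and $h_j-\varphi_j=\rho-(h_i-\varphi_i)$. So the remaining vanishing $u_F$ restrict to the active coordinates of a vertex model.

In both cases the linear parts of the vanishing $u_F$ are part of a basis of the dual of $\tilde\Lambda$. Hence $G$ acts freely at $z$. Moreover $dm_k\ne0$ at $z$ for $k\ne i,j$. The set $W$ is given by $d-2$ equations expressing these $m_k$ linearly in $m_i$ and $m_j$, and different monomials involve different variables. So $W$ is smooth at $z$, and one variable of each $m_k$, $k\neq i,j$, can be eliminated. Thus $M$ is a K\"ahler reduction of complex dimension $3$, with moment map $x$ for $T$.

The stabilizer of $[z]$ in $T$ acts nontrivially only on the vanishing coordinates that were not eliminated. By the two cases above, it is either trivial, or it and its weights agree with those at the corresponding point of the vertex model.

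It remains to count orbits. Over $x\in\partial\Delta$ there is exactly one. Over $x\in\Delta^\circ$, the map $z\mapsto[m_1:\dots:m_d]$ is a bijection from the set of orbits to $\PP(L)$. Indeed, $|m_k|$ increases strictly from $0$ to $\infty$ as $h_k$ increases from $\varphi_k(x)$. So exactly one scaling of a given vector in $L\setminus0$ is consistent with $\sum h_k=0$. This determines all $|z_F|$, and the phases are then unique up to the preimage of $T$. Hence $M$ is connected, and the orbits with stabilizer of positive dimension correspond bijectively to the points of $\Gamma$, with the prescribed weights and moment images.
\end{proof}

\subsection{The case of fibrations}\label{sec:fib}

Let $\Gamma$ be the total space of a signed fibration over a Delzant polygon with vertices $v_1,\dots,v_n$, where the side $e_i$ from $v_i$ to $v_{i+1}$ has label $\gamma_i$. By \cite[Proposition 4.5]{GKZ} it is described by nonzero integers $k_1,\dots,k_n$ and $\eta\in\{0,1\}$, with $\eta=1$ for twisted type. The fiber over $v_i$ has the label
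\[
\alpha_i=k_i\gamma_{i-1}-k_{i-1}\gamma_i,\qquad k_0=(-1)^\eta k_n .
\]
Let $s$ be the number of $i\in\{1,\dots,n\}$ with $k_{i-1}k_i<0$. Then $s\equiv\eta \bmod 2$, and $\Gamma$ has $n-s$ interior vertices \cite[Proposition 4.10]{GKZ}.

\begin{cor}\label{cor:fib}
$\Gamma$ is the signed graph of an invariant K\"ahler structure on a closed manifold if and only if $s\neq1$, that is, unless it is of twisted type with $n-1$ interior vertices.
\end{cor}

\begin{proof}
The case $s=1$ is \cite[Theorem 7.1 I)]{GKZ}. Let $s\ne1$. Placing the two vertices over $v_i$ at $v_i\pm t\alpha_i$, for small $t>0$, gives a linear realization. Conditions (H1) and (H2) hold because $\Gamma$ has a Hamiltonian realization \cite[Theorem 5.1]{GKZ}.

The horizontal connection paths are nonsingular, so $K$ lies in the union of the convex quadrilaterals over the $e_i$. Quadrilaterals over non-adjacent sides have disjoint images for small $t$. If $k_{i-1}k_i>0$, the fiber edge over $v_i$ is interior, and the two quadrilaterals at it lie on opposite sides. If $k_{i-1}k_i<0$, this edge is exterior and is not part of $K$. So each component of $K$ lies over a maximal chain of sides without a sign change. As $s\ne1$, no such chain contains both sides adjacent to a sign change. Hence (K) holds.
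\end{proof}

\section{A non-K\"ahler homotopy type}\label{sec:nonK}

In this section we prove that a Hamiltonian realization need not be K\"ahler in any sense.

\begin{thm}\label{thm:nonK}
There is a closed simply-connected symplectic $6$-manifold $M$ with a Hamiltonian GKM action of $T^2$ with $12$ fixed points such that no compact K\"ahler manifold has integral cohomology ring isomorphic to that of $M$. In particular, $M$ carries a Hamiltonian circle action with isolated fixed points and is not homotopy equivalent to a compact K\"ahler manifold.
\end{thm}

\subsection{The example}

Let $X$ be the toric blow-up of $\CC\PP^1\times\CC\PP^1$ in one point. Number its invariant curves $D_1,\dots,D_5$ cyclically, with $D_1^2=0$. The lattice $L=H^2(X;\ZZ)$ is unimodular of signature $(1,2)$. The class $c=[D_1]$ is primitive, and $w=\sum [D_i]=c_1(X)$ is characteristic, with
\[
c^2=0,\qquad \langle c,w\rangle=2,\qquad w^2=7 .
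\]
Let $P\to X$ be the Hamiltonian $\CC\PP^1$-bundle given by \cite[Theorem 5.1]{GKZ} for $k_1=\dots=k_5=1$ and $\eta=1$. By \cite[Corollary 9.3]{GKZ}, its cohomology is $H^*(X)[\xi]/(\xi^2+w\xi+[\mathrm{pt}])$. The class $\zeta=\xi+w/2$ is half the Chern class of the vertical tangent bundle, and $\zeta^2=\frac34[\mathrm{pt}]$. Thus
\begin{equation}\label{eq:bundle}
H^2=\{x+y\zeta\mid y\in\ZZ,\ x\in L+\tfrac y2w\},\qquad (x+y\zeta)^3=3yx^2+\tfrac34y^3 .
\end{equation}

One of the two edges over $e_1$ is interior; let $C\subset P$ be its sphere. Since $D_1^2=0$ we have $\gamma_2=-\gamma_0$. Together with $k_0=-1$ this gives $\alpha_1=\gamma_0+\gamma_1=\alpha_2$. So the vertical and the horizontal normal line bundle of $C$ both have degree zero, and $(x+y\zeta)\cdot C=\langle c,x\rangle$.

Let $M$ be an equivariant symplectic blow-up of $P$ along $C$. The weights at the four new fixed points have the form $\pm\gamma_1,\beta,\beta'-\beta$, where $\beta,\beta'$ are the normal weights of $C$. As $\beta$ and $\beta'$ lie on opposite sides of $\RR\gamma_1$, these are pairwise independent. So $M$ is GKM with $12$ fixed points. With $E$ the exceptional class, $H^2(M;\ZZ)=H^2(P;\ZZ)\oplus\ZZ E$ and
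\begin{equation}\label{eq:cubic}
(x+y\zeta+zE)^3=3yx^2+\tfrac34y^3-3z^2\langle c,x\rangle .
\end{equation}

\subsection{Threefolds with the cohomology of the bundle}

Let $Y$ be a smooth projective threefold with $h^{i,0}=0$ for $i>0$ and $b_2\ge3$. For $D\in H^2(Y)$ let $q_D$ be the quadratic form $A\mapsto D\cdot A^2$. By Miyaoka \cite{Miyaoka}, a smooth projective threefold with nef canonical class has $\chi(\mathcal O)\le0$. Since $\chi(\mathcal O_Y)=1$, the class $K_Y$ is not nef. Mori's theorem \cite[Theorems 3.1--3.5]{Mori} therefore gives an extremal contraction $g\colon Y\to Y'$. If $\lambda$ denotes intersection with a suitable contracted curve, then all contracted curves have classes proportional to $\lambda$, we have $g^*\mathrm{Pic}(Y')=\ker\lambda$, and one of the following holds.
\begin{enumerate}[(I)]
\item $g$ is the blow-up of a smooth curve $C'$ in a smooth projective threefold, with exceptional divisor $D$ and $\lambda(D)=-1$. Then $\lambda$ divides $q_D$, and $A\cdot C'=-D^2\cdot g^*A$ for $A\in H^2(Y')$.
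\item $g$ contracts a divisor $D$ to a point. Then $q_D$ has rank at most one.
\item $g$ is a conic bundle over a smooth projective surface. Then $\lambda$ divides the cubic form.
\end{enumerate}
We also use Bogomolov's theorem \cite{Bogomolov}. It says that a rank $2$ bundle $V$ with $c_1^2>4c_2$ on a smooth projective surface receives a map with finitely many zeros from a line bundle $N$ such that $2N-c_1(V)$ has positive square and positive degree on ample classes.

\begin{lem}\label{lem:nocurve}
Let $L$ be any unimodular lattice of signature $(1,b)$, $b\in\{1,2\}$, and $w\in L$ with $w^2\equiv3\bmod4$. Let $Y$ be a smooth projective threefold with $h^{i,0}=0$ for $i>0$, whose $H^2(Y;\ZZ)$ and cubic form are given by \eqref{eq:bundle}. If $b=1$, assume that $Y$ contains an irreducible curve $\Phi$ with $(x+y\zeta)\cdot\Phi=y$. Then there is no irreducible curve $C\subset Y$ with $(x+y\zeta)\cdot C=\langle c,x\rangle$, where $c\in L\otimes\QQ$, $c\ne0$ and $c^2\ge0$.
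\end{lem}

\begin{proof}
Suppose $C$ exists. We treat $b=1$ before $b=2$. For $D=x+y\zeta$ and $A=x'+y'\zeta$ we have
\[
q_D(A)=\begin{cases}2y'\langle x,x'\rangle& y=0,\\[2pt]
y\,(x'+y'x/y)^2+\bigl(\tfrac34y-x^2/y\bigr)y'^2& y\neq0.\end{cases}
\]
This has rank at least two for $D\ne0$, so case (II) does not occur.

Let $x_0+y_0\zeta$ be ample. Its cube is positive, so $y_0\ne0$. By the Hodge index theorem its quadratic form has signature $(1,b+1)$. This forces $y_0>0$ if $b=2$, and for $b=1$ the same follows from the existence of $\Phi$. The signature then gives $x_0^2>\frac34y_0^2$. Let $\mathcal C$ be the component of $\{x^2>0\}$ containing $x_0$. Since $\langle c,x_0\rangle>0$, the class $c$ lies in its closure.

\emph{Case (III).} The only linear factor of the cubic form is $y$, so $g^*$ identifies $H^2(Y';\ZZ)$ with $L$. Let $k>0$ be the degree of $\xi=\zeta+w/2$ on a fiber. The form on $L$ is $k$ times the intersection form of $Y'$, and it is unimodular, so $k=1$. Every component of a fiber has positive $\xi$-degree, so all fibers are smooth. Hence $Y=\PP(V)$ for a rank $2$ bundle $V$, with tautological quotient of class $\xi$. We have $\zeta=\xi-c_1(V)/2$, as both sides have $y=1$ and a square orthogonal to $L$. So $c_1(V)^2-4c_2(V)=4\zeta^3=3$.

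Let $N\to V$ be given by Bogomolov's theorem. The class $g_*C=c$ is effective with $c^2\ge0$, so $N\cdot c>c_1(V)\cdot c/2$ by the Hodge index theorem. Pull $V$ back to the normalization of $C$. There it has a quotient line bundle of degree $\xi\cdot C=c_1(V)\cdot c/2$, so it is an extension of two line bundles of this degree. It therefore admits no nonzero map from $N$. This is a contradiction, because $N\to V$ has finitely many zeros.

\emph{Case (I) with $D=x\in L$.} As $\lambda(D)=-1$, the class $x$ is primitive and $\lambda=s\langle x,x'\rangle$ with $s\in\ZZ$ and $sx^2=-1$. Integrality of $\lambda(\xi)$ shows that $\langle x,w\rangle$ is even. The pullback $x_1+y_1\zeta$ of an ample class on $Y'$ is nef with positive cube. So $x_1^2\ge\frac34y_1^2>0$, and $\langle x,x_1\rangle=0$ gives $x^2=-1$.

It follows that $H^2(Y';\ZZ)$ is again of the form \eqref{eq:bundle}, for $L'=x^\perp$ and $w'=w+\langle w,x\rangle x$. We have $w'^2=w^2+\langle w,x\rangle^2\equiv3\bmod4$. Since $3$ is not a square modulo $4$, the lattice $L'$ does not have rank one, so $b=2$. The center of the blow-up satisfies $A\cdot C'=-D^2\cdot A=y'$, and can serve as $\Phi$ in $Y'$. The cycle $g_*C$ is described by $c'=c+\langle c,x\rangle x$, which is nonzero and has $c'^2\geq c^2\ge0$. So the curve $g(C)$ contradicts the case $b=1$.

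\emph{Case (I) with $D=x+y\zeta$, $y\ne0$.} The form $q_D$ has rank two, so $b=1$ and $x^2=\frac34y^2>0$. Its radical is spanned by $x-y\zeta$. Now $D$ is a ruled surface with $b_2(D)=2$, and $q_D$ is the pullback of its intersection form. Hence $x-y\zeta$ restricts to zero on $D$. Its degrees on $\Phi$ and $C$ are $-y$ and $\langle c,x\rangle$, which are both nonzero. So neither curve lies in $D$. Therefore $y=D\cdot\Phi>0$ and $\langle c,x\rangle=D\cdot C>0$, which gives $x\in\mathcal C$.

The factor $\lambda$ of $q_D$ has the form $\langle\nu,x'+y'x/y\rangle$ with $\nu^2=0$. Evaluating it on $D$ and on the ample class, we find
\[
\langle\nu,x\rangle<0<\langle\nu,x_0+y_0x/y\rangle .
\]
Both $x$ and $x_0+y_0x/y$ lie in $\mathcal C$, on which $\langle\nu,\cdot\rangle$ has constant sign. This is a contradiction.
\end{proof}

\subsection{Excluding K\"ahler structures}

\begin{proof}[Proof of Theorem \ref{thm:nonK}]
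Let $Y$ be a compact K\"ahler manifold with the cohomology ring of $M$. It is a threefold with $b_1=b_3=0$ and $b_2=5$. After possibly changing the identification of $H^2$ by a sign, its cubic form is \eqref{eq:cubic}. For $D=x+y\zeta+zE$ we get
\[
q_D=y\,x'^2+2y'\langle x,x'\rangle+\tfrac34yy'^2-2zz'\langle c,x'\rangle-\langle c,x\rangle z'^2 .
\]
If $y\ne0$ this has rank at least three. If $y=0$, $z\neq0$ and $x$ is not a multiple of $c$, it has rank four. Inspecting the remaining cases, we see that for every nonzero complex class $D$ the rank is at least two, with equality exactly if
\begin{enumerate}[(a)]
\item $y=z=0$ and $\langle c,x\rangle=0$, where $q_D=2y'\langle x,x'\rangle$; or
\item $y=0$, $z\ne0$ and $x=tc$, where $q_D=2\langle c,x'\rangle(ty'-zz')$.
\end{enumerate}
Next, $D^2=0$ implies $2yx=z^2c$ and $x^2+\frac34y^2=0$. Since $c^2=0$, this forces $y=z=0$ and $x^2=0$. So the singular locus of the affine cubic cone has dimension two and contains no plane.

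All classes of type $(2,0)$ have square zero, so $h^{2,0}\le1$. Suppose $\sigma\ne0$ is such a class. Then $q_\sigma$ vanishes on the hyperplane $H^{2,0}\oplus H^{1,1}$, so $\sigma$ is of type (a). But the only isotropic vectors in $c^\perp\otimes\CC$ are the multiples of the real class $c$, and these are not of type $(2,0)$. Hence $h^{2,0}=0$, and $Y$ is projective by Kodaira's theorem.

Consider a Mori contraction $g\colon Y\to Y'$. Case (II) is excluded by the ranks. Case (III) is excluded because a reducible cubic cone in $\CC^5$ has a singular locus of dimension at least three. So we are in case (I), and the exceptional divisor $D$ is of type (a) or (b).

In type (a), $\lambda=s\langle x,x'\rangle$ with $s\in\ZZ$ and $sx^2=-1$. As $w$ is characteristic, $\langle x,w\rangle$ is odd. Then $\lambda(\zeta+w/2)=s\langle x,w\rangle/2$ is not an integer, which is impossible.

In type (b), $t\in\ZZ$ and $\lambda=s(ty'-zz')$ with $sz^2=1$. Since $\lambda(E)=-sz$ is an integer, $z=\pm1$. By the symmetry $E\mapsto-E$ of \eqref{eq:cubic} we may take $z=1$. Then $H^2(Y';\ZZ)$ is the sublattice $\{z'=ty'\}$. In the coordinates $y'$ and $x''=x'-t^2y'c/2$, the cubic form on it is
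\[
3y'x'^2+\tfrac34y'^3-3t^2y'^2\langle c,x'\rangle=3y'x''^2+\tfrac34y'^3 .
\]
This is \eqref{eq:bundle} with $w$ replaced by $w-t^2c$, whose square is $7-4t^2\equiv3\bmod4$. Polarizing $q_D$, we find that the center of the blow-up satisfies
\[
A\cdot C'=-D^2\cdot A=\langle c,x'\rangle=\langle c,x''\rangle .
\]
As $c\neq0$ and $c^2=0$, this contradicts Lemma \ref{lem:nocurve} for $Y'$.

Finally, a generic circle in $T$ acts on $M$ with the same $12$ fixed points.
\end{proof}

\end{document}
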